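\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\defi}{\stackrel{\mathrm{def}}{=}}
\newcommand{\fq}{\mathbb{F}_q}
\newcommand{\gl}{\mathrm{GL}}
\newcommand{\cfq}{\mathcal{CF}_q}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Sum}{\mathsf{S}}
\newcommand{\fr}{\mathrm{f.r.}}
\newcommand{\btil}{\tilde{B}}
\newcommand{\triv}{\mathrm{triv}}
\newcommand{\Irr}{\mathrm{IrrChar}}
\newcommand{\sur}{\mathrm{sur}}
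\newcommand{\iso}{\mathrm{iso}}
\newcommand{\spn}{\mathrm{span}_{\mathbb{C}}}

\title{Stable characters over $\gl_\bullet(q)$ as sums over invariant subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ernst-West, Puder and Shomroni \cite{EPS} proved that four families of class
functions on the groups $\gl_N(q)$ span the same filtered algebra. Two of the
families count intertwining maps, the third consists of parabolically induced
characters, and the fourth of stable irreducible characters. We give a proof
of about one page. It shows that each family is the image of a triangular
family under one and the same operator, summation over invariant subspaces.
The proof does not use Pieri's rule, and it yields a closed formula for the
stable irreducible characters.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $q$ be a prime power, fixed once and for all. For $N\ge0$, the group
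$G_N\defi\gl_N(q)$ acts from the right on the space $V_N\defi\fq^N$ of row
vectors. Accordingly, linear maps are composed from left to right.

\begin{defn}[$\cfq$]
Consider sequences $\{f_N\}$, defined for all large $N$, in which $f_N$ is a
complex class function on $G_N$. Identify two sequences if they eventually
agree. The resulting $\mathbb{C}$-algebra, with pointwise operations, is
denoted $\cfq$.
\end{defn}

We first recall the four subspaces of $\cfq$ that are compared in \cite{EPS}.
Each of them is given by layers $\mathcal{X}_0,\mathcal{X}_1,\ldots$, and in
each case we write $\mathcal{X}_{\le m}\defi\sum_{k\le m}\mathcal{X}_k$ and
$\mathcal{X}\defi\bigcup_m\mathcal{X}_{\le m}$.

\subsection*{The subspaces $\R_m$ and $\R_m^\fr$}

For $B\in G_m$ and $g\in G_N$, put
\begin{align*}
\btil(g)&\defi\#\{\text{linear maps }\phi\colon V_m\to V_N\mid \phi g=B\phi\},\\
\btil^\fr(g)&\defi\#\{\text{injective linear maps }\phi\colon V_m\to V_N\mid \phi g=B\phi\},
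\end{align*}
where ``f.r.'' stands for full rank. The corresponding layers are
\[
\R_m\defi\spn\{\btil\mid B\in G_m\},\qquad
\R_m^\fr\defi\spn\{\btil^\fr\mid B\in G_m\}.
\]

\subsection*{The subspaces $\PP_m$ of parabolic representations}

Let $\A_m$ be the space of class functions on the single group $G_m$. It has
the set $\Irr(G_m)$ of irreducible characters as a basis, and we write
$\triv_m$ for the trivial character. Given $\alpha\in\A_m$ and $\beta\in\A_r$,
let $\alpha\circ\beta\in\A_{m+r}$ be induced from the function
\[
\begin{pmatrix}a&*\\0&b\end{pmatrix}\longmapsto\alpha(a)\beta(b)
\qquad(a\in G_m,\ b\in G_r)
\]
on the subgroup $P_{m,r}\le G_{m+r}$ formed by all such block matrices. This
product makes $\A\defi\bigoplus_m\A_m$ a commutative graded ring with unit
$\triv_0$ \cite[Lem.~2.5]{Green}. For $\chi\in\A_m$ write
$\chi\circ1\defi\{\chi\circ\triv_{N-m}\}_{N\ge m}$, and set
\[
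\PP_m\defi\spn\{\chi\circ1\mid\chi\in\Irr(G_m)\}.
\]

\subsection*{The subspaces $\I_m$ spanned by stable irreducible characters}

These layers are defined in terms of the standard labelling of $\Irr(G_n)$,
which we now spell out. Let $\Lambda=\mathbb{Z}[h_1,h_2,\ldots]$ be the ring of
symmetric functions, with $h_0=1$ and $h_k=0$ for $k<0$. The Schur function of
a partition $\lambda=(\lambda_1,\ldots,\lambda_\ell)$ is
\begin{equation}\label{eq:schur}
s_\lambda\defi\det\big(h_{\lambda_i-i+j}\big)_{1\le i,j\le\ell}.
\end{equation}
(Appendix \ref{app} checks that this agrees with the definition by alternants.)

Let $\mathscr{C}$ be the set of cuspidal irreducible characters of the groups
$G_d$, $d\ge1$, and write $d(\rho)=d$ if $\rho\in\mathscr{C}$ is a character of
$G_d$. In particular $\triv_1\in\mathscr{C}$. A \emph{label} is a finitely
supported function $\vec\mu$ from $\mathscr{C}$ to partitions, and its size is
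$\|\vec\mu\|\defi\sum_\rho d(\rho)|\vec\mu(\rho)|$. The classification of Green
and Zelevinsky (\cite[\S9]{Zel}; see \cite[Facts 2.2--2.4]{GW}) attaches to each
$\rho\in\mathscr{C}$ a ring homomorphism $\Lambda\to\A$, $f\mapsto f(\rho)$,
with $h_k(\rho)\in\A_{kd(\rho)}$ and $h_k(\triv_1)=\triv_k$, such that the
$\circ$-products
\begin{equation}\label{eq:label}
\chi_{\vec\mu}\defi\prod_{\rho\in\mathscr{C}}s_{\vec\mu(\rho)}(\rho),
\qquad\|\vec\mu\|=n,
\end{equation}
list $\Irr(G_n)$ without repetition.

Suppose that $\|\vec\mu\|=m$ and $\vec\mu(\triv_1)=(\nu_1,\ldots,\nu_\ell)$,
with $\nu_1=0$ if $\ell=0$. For $N\ge m+\nu_1$, replacing this one partition by
$(N-m,\nu_1,\ldots,\nu_\ell)$ gives a label $\vec\mu[N]$ of size $N$. The
sequence $\chi_{\vec\mu[\bullet]}\defi\{\chi_{\vec\mu[N]}\}_N$ is called a
\textbf{stable irreducible character}, and
\[
\I_m\defi\spn\{\chi_{\vec\mu[\bullet]}\mid\|\vec\mu\|=m\}.
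\]

\subsection*{The main results}

An element $f\in\A$ can be evaluated at any automorphism $x$ of a
finite-dimensional $\fq$-space $W$: apply the component of $f$ in
$\A_{\dim W}$ to the matrix of $x$ in any basis. We may therefore define a
linear map $\Sum\colon\A\to\cfq$ by
\begin{equation}\label{eq:S}
(\Sum f)(g)\defi\sum_{\substack{W\le V_N\\ Wg=W}}f(g|_W)\qquad(g\in G_N).
\end{equation}
The following statement is \cite[Thm.~1.3]{EPS}, together with a description
of the common value of its four terms.

\begin{theorem}\label{thm:main}
For every $m\ge0$,
\[
\R_{\le m}=\R_{\le m}^\fr=\PP_{\le m}=\I_{\le m}=\Sum(\A_{\le m}).
\]
Consequently $\R=\R^\fr=\PP=\I$.
\end{theorem}

The refinement \cite[Thm.~1.4]{EPS} comes out of the same argument, although
our proof of Theorem \ref{thm:main} does not depend on it.

\begin{theorem}\label{thm:fourier}
For every $m\ge0$ we have $\R_m^\fr=\PP_m$. Explicitly,
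\[
\chi\circ1=\frac1{|G_m|}\sum_{B\in G_m}\chi(B)\,\btil^\fr
\qquad\text{and}\qquad
\btil^\fr=\sum_{\chi\in\Irr(G_m)}\overline{\chi(B)}\,(\chi\circ1).
\]
\end{theorem}

The only earlier proof of the four-fold equality that we know of is the one in
\cite[\S2]{EPS}, which consists of three different arguments. The first sorts
matrices by their kernel and builds a matrix for each quotient. The second
combines a count of matrices, the conjugacy of a matrix to its transpose, and
the inversion of the character table. The third invokes Pieri's rule for
$G_N$, rewrites it through a bijection of Young diagrams so as to remove its
dependence on $N$, and inverts it by induction.

Here a single argument serves all four families. We write each generator of
the $m$-th layer as $\Sum f$ with $f\in\A_{\le m}$, and look only at the
component of $f$ in $\A_m$:
\begin{center}
\renewcommand{\arraystretch}{1.25}
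\begin{tabular}{c|l|l}
generator & $f$ & component in $\A_m$\\ \hline
$\btil$ & number of surjective intertwiners & multiple of the class indicator of $B$\\
$\btil^\fr$ & number of bijective intertwiners & multiple of the class indicator of $B$\\
$\chi\circ1$ & $\chi$ & $\chi$\\
$\chi_{\vec\mu[\bullet]}$ & a sum of cofactors & $\chi_{\vec\mu}$
\end{tabular}
\end{center}
Theorem \ref{thm:main} then reduces to the fact that $\A_m$ is spanned by the
indicators of conjugacy classes, and also by the irreducible characters. The
lower components never have to be identified. About $G_N$ we quote only what
was needed above to define the four spaces. The proof in \cite{EPS} rests on
these facts as well, since its Pieri rule is deduced from them and from
Pieri's formula for Schur functions \cite[Lem.~2.8]{GW}.

The individual ideas have a history, and our contribution is to combine them
through \eqref{eq:S}. Counting homomorphisms by factoring them through their
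images is the method of Lov\'asz \cite{Lov}. The description of parabolic
induction by invariant subspaces (Proposition \ref{prop:P}) is due to Green
\cite{Green} and appears also in \cite[\S3]{Gad}. The character polynomials of
Gadish in the latter paper are exactly the functions $\Sum f$. Determinants of
trivial characters go back to Steinberg \cite{Ste}, and isolating the first row
of a Schur function is the classical way to obtain the character polynomials of
the symmetric groups \cite[Example I.7.14]{Mac}, \cite{GG}. Finally, for fixed
$N$, the irreducible constituents of the characters $\chi\circ\triv_{N-m}$ are
determined in \cite{GW} and \cite[\S3]{GLT}, in both cases by Pieri's rule.

\subsubsection*{Paper organization and notation}
Both theorems are proved in Section \ref{sec:proofs}, and Section \ref{sec:cor}
records two consequences. The notation $W\le V$ means that $W$ is a linear
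subspace of $V$. We put $\triv_k=0$ for $k<0$, and an empty determinant equals
the unit.

\section{Proof of the main results}\label{sec:proofs}

Call a sequence of subsets $E_m\subseteq\A_{\le m}$ ($m\ge0$)
\textbf{triangular} if, for every $m$, the components in $\A_m$ of the members
of $E_m$ span $\A_m$.

\begin{lem}\label{lem:tri}
If $\{E_m\}$ is triangular, then $\Sum(E_0)\cup\dots\cup\Sum(E_m)$ spans
$\Sum(\A_{\le m})$ for every $m$.
\end{lem}

\begin{proof}
The set $E_m$ spans $\A_{\le m}$ modulo $\A_{\le m-1}$, where $\A_{\le-1}=0$.
By induction, $E_0\cup\dots\cup E_m$ spans $\A_{\le m}$. Now apply $\Sum$.
\end{proof}

Theorem \ref{thm:main} is the conjunction of Propositions \ref{prop:R},
\ref{prop:P} and \ref{prop:I} below.

\subsection{$\R$ and $\R^\fr$}

\begin{prop}\label{prop:R}
$\R_{\le m}=\R^\fr_{\le m}=\Sum(\A_{\le m})$.
\end{prop}

\begin{proof}
Let $B\in G_m$. For an automorphism $x$ of a space $W$, let $\sur_B(x)$ and
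$\iso_B(x)$ be the numbers of surjective, respectively bijective, linear maps
$\phi\colon V_m\to W$ with $\phi x=B\phi$. These numbers depend only on the
isomorphism type of $(W,x)$ and vanish if $\dim W>m$, so they define elements
of $\A_{\le m}$.

If $\phi\colon V_m\to V_N$ satisfies $\phi g=B\phi$, then its image is
$g$-invariant. Sorting these maps by their image gives
\begin{equation}\label{eq:R}
\btil=\Sum(\sur_B),\qquad\btil^\fr=\Sum(\iso_B).
\end{equation}
For $x\in G_m$ we have
\begin{equation}\label{eq:top}
\sur_B(x)=\iso_B(x)=\#\{\phi\in G_m\mid\phi x\phi^{-1}=B\},
\end{equation}
which is a positive multiple of the indicator of the conjugacy class of $B$.
These indicators span $\A_m$, so Lemma \ref{lem:tri} applies both to
$E_m=\{\sur_B\}_{B\in G_m}$ and to $E_m=\{\iso_B\}_{B\in G_m}$.
\end{proof}

\subsection{$\PP$}

\begin{prop}\label{prop:P}
If $\chi\in\A_m$ and $N\ge m$, then
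\begin{equation}\label{eq:P}
\chi\circ\triv_{N-m}=\Sum\chi\quad\text{on }G_N.
\end{equation}
Hence $\PP_{\le m}=\Sum(\A_{\le m})$.
\end{prop}

\begin{proof}
The group $P=P_{N-m,m}$ is the stabilizer of the span $U$ of the last $m$
standard basis vectors of $V_N$, and
$\chi\circ\triv_{N-m}=\triv_{N-m}\circ\chi$ is induced from the function
$p\mapsto\chi(p|_U)$ on $P$. Its value at $g$ is thus the sum of
$\chi(ygy^{-1}|_U)$ over the cosets $Py$ with $ygy^{-1}\in P$. The cosets $Py$
correspond bijectively to the $m$-dimensional subspaces $W=Uy$. The condition
$ygy^{-1}\in P$ says that $Wg=W$, and then $y$ identifies $ygy^{-1}|_U$ with
$g|_W$. This proves \eqref{eq:P}. Now use Lemma \ref{lem:tri} with
$E_m=\Irr(G_m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fourier}]
For $B\in G_m$ the function $\iso_B$ lies in $\A_m$. By \eqref{eq:top} we have
$\sum_B\chi(B)\,\iso_B=|G_m|\,\chi$, and by \eqref{eq:top} and column
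orthogonality we have $\iso_B=\sum_\chi\overline{\chi(B)}\,\chi$. Apply $\Sum$
to both identities and use \eqref{eq:R} and \eqref{eq:P}.
\end{proof}

\subsection{$\I$}

\begin{prop}\label{prop:I}
$\I_{\le m}=\Sum(\A_{\le m})$.
\end{prop}

\begin{proof}
Let $\|\vec\mu\|=m$ and $\vec\mu(\triv_1)=\nu=(\nu_1,\ldots,\nu_\ell)$. Let
$\theta\in\A_{m-|\nu|}$ be the product of the factors of \eqref{eq:label} with
$\rho\ne\triv_1$. Take $N\ge m+\nu_1$ and put $\nu_0=N-m$. By
\eqref{eq:schur} and \eqref{eq:label},
\[
\chi_{\vec\mu}=\theta\circ\det\big(\triv_{\nu_i-i+j}\big)_{1\le i,j\le\ell},
\qquad
\chi_{\vec\mu[N]}=\theta\circ\det\big(\triv_{\nu_i-i+j}\big)_{0\le i,j\le\ell},
\]
with determinants taken in the ring $(\A,\circ)$. In the second matrix, $N$
occurs only in the top row. So the cofactor $c_j$ of the entry $(0,j)$ does not
depend on $N$. Adding up subscripts shows that $c_j\in\A_{|\nu|-j}$, whence
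$\psi_j\defi\theta\circ c_j\in\A_{m-j}$. Expanding along the top row and using
\eqref{eq:P}, we get
\begin{equation}\label{eq:I}
\chi_{\vec\mu[N]}=\sum_{j=0}^{\ell}\psi_j\circ\triv_{N-m+j}
=\Sum(\psi_0+\dots+\psi_\ell)\quad\text{on }G_N.
\end{equation}
Thus $\chi_{\vec\mu[\bullet]}=\Sum(D_{\vec\mu})$, where
$D_{\vec\mu}\defi\psi_0+\dots+\psi_\ell\in\A_{\le m}$. Since $c_0$ is the first
of the two determinants above, the component of $D_{\vec\mu}$ in $\A_m$ is
$\psi_0=\chi_{\vec\mu}$. These characters span $\A_m$, so Lemma \ref{lem:tri}
applies to $E_m=\{D_{\vec\mu}\}_{\|\vec\mu\|=m}$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Corollaries of the main result}\label{sec:cor}

The first corollary recovers the four bases of \cite[Cor.~3.1]{EPS}.

\begin{cor}
The map $\Sum$ is injective. Moreover, let $B$ run over conjugacy class
representatives of $G_0,\ldots,G_m$, let $\chi$ run over the irreducible
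characters of these groups, and let $\vec\mu$ run over the labels of size at
most $m$. Then each of $\{\btil\}$, $\{\btil^\fr\}$, $\{\chi\circ1\}$ and
$\{\chi_{\vec\mu[\bullet]}\}$ is a basis of $\Sum(\A_{\le m})$.
\end{cor}

\begin{proof}
For $N>2m$, the $\chi_{\vec\mu[N]}$ with $\|\vec\mu\|\le m$ are distinct
irreducible characters of $G_N$, and there are $\dim\A_{\le m}$ of them. Hence
$\dim\Sum(\A_{\le m})=\dim\I_{\le m}=\dim\A_{\le m}$ for all $m$, and $\Sum$ is
injective. Each of the four families has $\dim\A_{\le m}$ members and spans
$\Sum(\A_{\le m})$ by Lemma \ref{lem:tri}.
\end{proof}

In \cite[\S2.3]{EPS}, the stable irreducible characters are obtained from the
other bases by a recursion. Our proof gives them in closed form.

\begin{cor}\label{cor:formula}
With $\nu$ and $\theta$ as in the proof of Proposition \ref{prop:I}, for every
$N\ge\|\vec\mu\|+\nu_1$ and $g\in G_N$,
\[
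\chi_{\vec\mu[N]}(g)=\sum_{\substack{W\le V_N\\ Wg=W}}D_{\vec\mu}(g|_W),
\qquad
D_{\vec\mu}=\theta\circ\det\begin{pmatrix}
\triv_0&\triv_0&\cdots&\triv_0\\
\triv_{\nu_1-1}&\triv_{\nu_1}&\cdots&\triv_{\nu_1-1+\ell}\\
\vdots&\vdots&&\vdots\\
\triv_{\nu_\ell-\ell}&\triv_{\nu_\ell-\ell+1}&\cdots&\triv_{\nu_\ell}
\end{pmatrix}.
\]
\end{cor}

\begin{proof}
The determinant equals $c_0+\dots+c_\ell$, so this is \eqref{eq:I}.
\end{proof}

For example, let $\vec\mu$ be supported on $\triv_1$, with $\nu=(1,1)$. Then
$D_{\vec\mu}=\mathrm{St}-\triv_1+\triv_0$, where
$\mathrm{St}=\triv_1\circ\triv_1-\triv_2$ is the Steinberg character of $G_2$.
So $\chi_{\vec\mu[N]}(g)$ is the sum of $\mathrm{St}(g|_W)$ over the invariant
planes $W$, minus the number of invariant lines, plus one. At the identity of
$G_3$ this equals $q(q^2+q+1)-(q^2+q+1)+1=q^3$, the degree of the Steinberg
character of $G_3$.

\begin{remark}
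Corollary \ref{cor:formula} is the counterpart for $G_N$ of the formula for the
character polynomials of the symmetric groups in
\cite[Example I.7.14(b)]{Mac}, with invariant subspaces in the role of
invariant subsets.
\end{remark}

\appendix
\section{The two definitions of a Schur function}\label{app}

Some texts define $s_\lambda$ as a quotient of alternants and call
\eqref{eq:schur} the Jacobi--Trudi identity. So that nothing depends on this
choice, we include the standard verification \cite[I.(3.4)]{Mac}.

Work in variables $x_1,\ldots,x_n$ with $n\ge\ell$, so that
$\sum_kh_kz^k=\prod_s(1-x_sz)^{-1}$. Pad $\lambda$ with zeros to length $n$,
which does not change the determinant in \eqref{eq:schur}. For
$1\le j,r\le n$, let $a_{jr}$ be the coefficient of $z^{n-j}$ in
$\prod_{s\ne r}(1-x_sz)$. Multiplying this polynomial by $\sum_kh_kz^k$ gives
$(1-x_rz)^{-1}$, and the coefficients of $z^{\lambda_i+n-i}$ yield
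\[
\sum_{j=1}^n h_{\lambda_i-i+j}\,a_{jr}=x_r^{\lambda_i+n-i}.
\]
Hence $\det(h_{\lambda_i-i+j})\det(a_{jr})=\det(x_r^{\lambda_i+n-i})$. For the
empty partition the first factor is $1$, so $\det(a_{jr})=\det(x_r^{n-i})$.
Therefore $\det(h_{\lambda_i-i+j})=\det(x_r^{\lambda_i+n-i})/\det(x_r^{n-i})$.

\end{document}
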